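# Cubic ℓ-adic sheaf and its gradient map

Claude

*Autonomous unpublished manuscript*

**Abstract.** Takeuchi proved that the cohomology of an isogeneous quadratic sheaf on a connected commutative unipotent group lives in the middle degree, and he computed its rank. We extend this theorem to cubic sheaves in odd characteristic and prove a converse. The isogeny is replaced by a non-linear gradient map, whose normalized degree gives the rank. In characteristic $p\ge5$, the Fourier transform of an arbitrary cubic sheaf is lisse exactly where the gradient map is finite. For every $p\ge5$, the analogous statements in degree four are false.

## 1 Introduction

Let $f$ be a polynomial in $d$ variables over $\mathbb F_q$ and let $\psi$ be a non-trivial additive character. Stationary phase suggests that $\sum_x\psi(f(x)-\xi\cdot x)$ is a sum of terms of absolute value $q^{d/2}$, one for each solution of $\nabla f(x)=\xi$, unless solutions escape to infinity near $\xi$. Deligne [De, §8] confirmed this when $\deg f$ is prime to $q$ and the leading form is smooth. Other conditions on the leading terms appear in [GL] and [AS], and [Br] gives a complex analogue. Without such conditions, the Fourier transform yields square-root cancellation on some dense open set of $\xi$ [KL]. The problem is to identify this set and the number of terms.

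Takeuchi [T] found a different instance of the principle, in which Frobenius counts as a linear map. Let $U$ be a perfect connected commutative unipotent group of dimension $d$ over a perfect field $k$ of characteristic $p$, and let $U^*$ be its dual. A quadratic sheaf $\mathcal Q$ on $U$ defines a homomorphism $l_{\mathcal Q}\colon U\to U^*$. If this is an isogeny with kernel of order $p^{2r}$, then $H^i_c(U,\mathcal Q)$ is zero for $i\ne d$ and has rank $p^r$ for $i=d$ [T, Theorem 4.2]. Frobenius eigenvalues in dimension one are computed in [TT], [ITT1] and [ITT2]. The theorem is applied in [On], and a related result is proved in [Ty]. These results stay within the quadratic case.

We treat *cubic* sheaves, the invertible sheaves whose fourth difference is trivial. Examples come from cubic polynomials in Witt vectors and their Frobenius twists. To such a sheaf $\mathcal L$ we attach a *gradient map* $\nabla\colon U\to U^*$ and its normalized degree $\mu(\mathcal L)$. For $\xi\in U^*$, let $\mathcal L_\xi$ be the twist of $\mathcal L$ by the multiplicative sheaf corresponding to $-\xi$.

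**Theorem 1.1** (Section 4). *Let $\mathcal L$ be a cubic sheaf on $U$. If $p=2$, assume that it is quadratic.*

1. *For $\xi$ in a dense open subset of $U^*$, the group $H^i_c(U,\mathcal L_\xi)$ is zero for $i\ne d$ and has rank $\mu(\mathcal L)$ for $i=d$.*
2. *If $\nabla$ is finite, this holds for every $\xi$, and in particular for $\mathcal L$ itself. Moreover, $H^d_c(U,\mathcal L_\xi)\to H^d(U,\mathcal L_\xi)$ is an isomorphism, and these groups are pure of weight $d$ if $k$ is finite.*
3. *Conversely, if the rank of $H^d_c(U,\mathcal L_\xi)$ is non-zero and independent of $\xi$, then $\nabla$ is finite.*

For an isogeneous quadratic sheaf, $\nabla$ is a translate of $l_{\mathcal Q}$ and $\mu=p^r$. Thus part 2 contains Takeuchi's theorem, with a new proof. When $p\ge5$, we can drop the hypothesis on $\nabla$.

**Theorem 1.2** (Section 5). *Let $p\ge5$ and let $\mathcal L$ be any cubic sheaf on $U$. The largest open subset of $U^*$ on which the Fourier transform of $\mathcal L$ is lisse equals the largest open subset over which $\nabla$ is finite. The conclusions of Theorem 1.1.2 hold for every $\xi$ in this subset.*

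By the trace formula, this has the following consequence for ordinary polynomials, however singular their leading forms are.

**Corollary 1.3.** *Let $p\ge5$ and let $f\in\mathbb F_q[x_1,\dots,x_d]$ have degree at most $3$. If $\nabla f\colon\mathbb A^d\to\mathbb A^d$ is finite over a neighborhood of $\xi\in\mathbb F_q^d$, then*
$$\Big|\sum_{x\in\mathbb F_q^d}\psi(f(x)-\xi\cdot x)\Big|\le\deg(\nabla f)\,q^{d/2}.$$

The gradient map is defined in every degree less than $p$, so one would like the theorems in that whole range. They stop at degree three.

**Theorem 1.4** (Appendix A). *For every $p\ge5$, each part of Theorem 1.1 fails for some sheaf of degree $4$. For $p=3$, there is a cubic sheaf for which the two open subsets in Theorem 1.2 are not even translates of each other.*

Under a stronger finiteness condition we do obtain a result in all degrees (Theorem 5.3). It includes Deligne's theorem for odd $p$. We have no result for non-quadratic cubic sheaves in characteristic $2$.

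The proofs start from Weyl differencing at the midpoint. The same device gives the standard proof of Wang's theorem on the Jacobian conjecture in degree two (see [BCW]). The rank is then computed from the self-intersection of the diagonal, as in the Lefschetz–Verdier formula.

Section 2 recalls the Fourier transform, and Section 3 defines $\nabla$ and $\mu$. Sections 4 and 5 prove the theorems, and the appendix contains the counterexamples.

## Convention and Notation

- We put $\Lambda=\overline{\mathbb Q}_\ell$ with $\ell\ne p$. Cohomology groups and points are taken over $\bar k$ unless otherwise stated. When $k=\bar k$ we omit Tate twists.
- Our schemes are perfections of reduced separated $k$-schemes of finite type, called *models*. Words such as finite, proper and smooth refer to suitable models. Perfection does not change étale sheaves.
- $U$ is as in the introduction, with $d\ge1$. We write $\mathcal L(x)$ for the pullback of $\mathcal L$ by a morphism $x$.
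- $\mathbb W_n$ is the perfect Witt group of length $n$, with Frobenius $F$. The sheaf $\mathcal L_\psi$ on it is the Artin–Schreier–Witt sheaf of a faithful character $\psi$ of $\mathbb Z/p^n$.
- $IC_D$ is the perverse intersection complex of a closed subset $D$. For perverse sheaves and weights we refer to [BBD].

## 2 Preliminaries

### 2.1 Duality and Fourier transform

The dual group $U^*$ classifies multiplicative sheaves on $U$. It is connected unipotent of dimension $d$, and $U^{**}=U$ ([Bé], [T, §2.2]). Let $\mathcal E$ be the universal bimultiplicative sheaf on $U^*\times U$, and put $\langle\xi,x\rangle=\mathcal E(\xi,x)$. The group $\mathbb W_n$ is self-dual by $\langle\xi,x\rangle=\mathcal L_\psi(\xi x)$. Set
$$\mathfrak F(M)=R\mathrm{pr}_{1!}(\mathrm{pr}_2^*M\otimes\mathcal E^{-1})[d],\qquad \mathfrak F'(M)=R\mathrm{pr}_{2!}(\mathrm{pr}_1^*M\otimes\mathcal E)[d](d).$$

**Theorem 2.1** ([Sa], [BD, Appendix G]). *The functors $\mathfrak F$ and $\mathfrak F'$ are inverse equivalences between $D^b_c(U,\Lambda)$ and $D^b_c(U^*,\Lambda)$. In both formulas, the map from $R\mathrm{pr}_!$ to $R\mathrm{pr}_*$ is an isomorphism.*

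As usual, it follows that both functors are exact for the perverse t-structure. Over a finite field they preserve purity; $\mathfrak F$ raises weights by $d$ and $\mathfrak F'$ lowers them by $d$.

### 2.2 Degree and the locus of finiteness

Let $f\colon X\to Y$ be a morphism of smooth geometrically connected schemes of dimension $d$, with fixed models $X_0,Y_0$. If $f$ is dominant, put
$$\deg f=p^{-nd}\,[k(X_0)^{1/p^n}:k(Y_0)]\qquad(n\gg0).$$
Otherwise put $\deg f=0$. This is the usual degree if $f$ comes from a morphism $X_0\to Y_0$. The models determine trace maps on $H^{2d}_c$. If $f$ is proper, then
$$\int_Xf^*\alpha=\deg f\cdot\int_Y\alpha.\tag{2.1}$$
This follows from the usual formula, because $X_0^{1/p^n}\to X_0$ has degree $p^{nd}$.

Over $\mathbb C$, the second assertion of the next lemma is due to Jelonek [Je].

**Lemma 2.2.** *Suppose that $X$ and $Y$ are affine. Let $Z\subset Y$ be the complement of the largest open subset over which $f$ is finite. If $f$ is not dominant, then $Z=\overline{f(X)}$. If $f$ is dominant, then $Z$ is empty or of pure codimension one.*

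*Proof.* A finite morphism from a non-empty open subset of $X$ to an open subset of $Y$ is dominant. This gives the first assertion.

Let $f$ be dominant, so that $Z\ne Y$, and pass to smooth affine models. Let $Y'\subset Y$ be an affine open subset in which $Z$ has codimension at least two. Let $\widetilde Y$ be the normalization of $Y'$ in the function field of $X$. The map $f^{-1}(Y')\to\widetilde Y$ is an isomorphism over $Y'\setminus Z$. By normality, every function on $f^{-1}(Y')$ extends to $\widetilde Y$. Hence $f^{-1}(Y')=\widetilde Y$ and $Z\cap Y'=\emptyset$. ∎

## 3 Cubic sheaves: definitions and basic properties

**Definition 3.1.** An invertible sheaf $\mathcal L$ on $U$ has *degree at most $n$* if $\mathcal L(0)$ is trivial and
$$\bigotimes_{I\subset\{0,\dots,n\}}\mathcal L\Big(\sum_{i\in I}x_i\Big)^{(-1)^{|I|}}$$
is trivial on $U^{n+1}$. For $n=2$ these are the quadratic sheaves of [T]. For $n=3$ we call them *cubic*.

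For a scheme $T$, let $f$ be the map $x\mapsto\mathcal L(x)$ from $U(T)$ to the group of isomorphism classes of invertible sheaves on $T$, written additively. It factors through $J/J^{n+1}$, where $J$ is the augmentation ideal of $\mathbb Z[U(T)]$. Each $J^i/J^{i+1}$ is a quotient of $U(T)^{\otimes i}$, so $\mathcal L$ has $p$-power order. In what follows, $x,y$ are the coordinates of $U\times U$.

**Definition 3.2.** The *gradient map* $\nabla\colon U\to U^*$ of $\mathcal L$ is defined in the following three cases.

1. Let $p\ge5$ and let $\mathcal L$ have degree at most $n<p$. By Newton's formula, $f(x+ty)$ is a polynomial in $t\in\mathbb Z_p$ of degree at most $n$, with uniquely determined $p$-power torsion coefficients. We define $\langle\nabla x,y\rangle$ to be the coefficient of $t$.
2. Let $p=3$ and let $\mathcal L$ be cubic. Put $h(y)=f(x+y)-f(x)-f(y)$ and $\langle\nabla x,y\rangle=h(y/2)-h(-y/2)$.
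3. Let $p=2$ and let $\mathcal L$ be quadratic. Put $\langle\nabla x,y\rangle=f(x+y)-f(x)-f(y)$.

These expressions are additive in $y$, so they do define morphisms to $U^*$. In case 1, expand $f(x+sy+ty')$ in $s,t$ and put $s=t$. In case 2, $h(y)$ and $h(-y)$ are quadratic with the same associated bi-additive form. Case 3 is the definition of $l_{\mathcal L}$ in [T]. For quadratic $\mathcal L$ and any $p$, the map $\nabla$ is a translate of $l_{\mathcal L}$.

**Lemma 3.3.** *Let $\mathcal L$ be as in Theorem 1.1. Put $\theta=1/2$ if $p$ is odd and $\theta=0$ if $p=2$. There is an invertible sheaf $\mathcal A$ on $U$ of $p$-power order, with $\mathcal A(0)$ trivial, such that*
$$\mathcal L(x+(1-\theta)y)\otimes\mathcal L(x-\theta y)^{-1}\cong\langle\nabla x,y\rangle\otimes\mathcal A(y).\tag{3.1}$$
*If $p\ge5$, then $\mathcal A(2y)\cong\mathcal A(y)^{\otimes8}$.*

*Proof.* For $p=2$ take $\mathcal A=\mathcal L$, and for $p=3$ take $f(y/2)-f(-y/2)$. Let $p\ge5$. The coefficient of $t^3$ in $f(x+ty)$ is one sixth of the third difference of $f$ in the directions $y,y,y$. It is therefore a function $f_3(y)$ of $y$ alone, homogeneous of degree three. The even powers of $t$ cancel in $f(x+y/2)-f(x-y/2)$, so we can take $\mathcal A=f_3/4$. ∎

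Over $\bar k$, the group $U$ carries an isogeneous quadratic sheaf $\mathcal Q_0$. Indeed, $U$ has an isogeny to a product of Witt groups [Se, Chapter VII], and $\mathcal L_\psi(x\cdot Fx)$ on $\mathbb W_n$ gives the isogeny $F+F^{-1}$. We pull back the product of these sheaves [T, Lemma 3.2].

**Definition 3.4.** The *normalized degree* of the gradient map of $\mathcal L$ is
$$\mu(\mathcal L)=|\ker l_{\mathcal Q_0}|^{1/2}\cdot\frac{\deg\nabla}{\deg l_{\mathcal Q_0}}.$$

The degrees are those of §2.2, and their ratio does not depend on the models of $U$ and $U^*$. Proposition 4.4 shows that $\mu(\mathcal L)$ does not depend on $\mathcal Q_0$ either. If $p$ is odd and $U$ is a product of Witt groups, we can use the sheaves $\mathcal L_\psi(x^2/2)$. Then $\mu(\mathcal L)=\deg\nabla$ for the standard models.

**Example 3.5.** Let $P$ be a polynomial without constant term in variables $X_{ij}$, where $1\le i\le d$ and $j\ge0$. We regard it as a function on $\mathbb G_a^d$ by putting $X_{ij}=x_i^{p^j}$, and we set
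$$\nabla P=\Big(\sum_j(\partial P/\partial X_{ij})^{p^{-j}}\Big)_{1\le i\le d}.$$
The sheaf $\mathcal L_\psi(P)$ has degree at most $\deg P$. Since $\mathcal L_\psi(ay^{p^j})\cong\mathcal L_\psi(a^{p^{-j}}y)$, its gradient map is $\nabla P$ in case 1 of Definition 3.2 and $\nabla P-\nabla P(0)$ in case 2.

## 4 Computations of $H^i_c(U,\mathcal L_\xi)$

Let $\mathcal L$ be as in Theorem 1.1, and put $K=\mathfrak F(\mathcal L)$. Thus $K_\xi=R\Gamma_c(U,\mathcal L_\xi)[d]$. We use the following notation.

- $V\subset U^*$ is the largest open subset over which $\nabla$ is finite, and $Z$ is its complement.
- $j\colon W\to U^*$ is the largest open subset on which the cohomology sheaves of $K$ are lisse, and $S$ is its complement.
- $K'=R\mathrm{pr}_{1!}(\mathrm{pr}_2^*\mathcal L^{-1}\otimes\mathcal E)[d](d)$.

By Theorem 2.1 and duality, $K'\cong R\mathcal Hom(K,\Lambda)$. Both $K[d]$ and $K'[d]$ are geometrically simple perverse sheaves. Hence $\mathcal F=K|_W$ is a lisse sheaf in degree $0$, and $K'|_W=\mathcal F^\vee$. Let $N$ be the rank of $\mathcal F$.

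### 4.1 The complexes $K$ and $K\otimes K'$

**Lemma 4.1.**

1. *If $N=0$, then $S$ is the support of $K$ and is geometrically irreducible. Both $K$ and $K'$ lie in degrees $\ge1$.*
2. *If $N>0$, then $\mathcal F$ is geometrically irreducible. Both $K$ and $K'$ lie in degrees $\ge0$, with $\mathcal H^0K=j_*\mathcal F$ and $\mathcal H^0K'=j_*\mathcal F^\vee$. The set $S$ is empty or of pure codimension one, and $\xi\in W$ if and only if $(j_*\mathcal F)_\xi$ has rank $N$.*
3. *For $\xi\in W$, the group $H^i_c(U,\mathcal L_\xi)$ is zero for $i\ne d$. The group $H^d_c(U,\mathcal L_\xi)$ has rank $N$, maps isomorphically to $H^d(U,\mathcal L_\xi)$, and is pure of weight $d$ if $k$ is finite.*

*Proof.* Parts 1 and 2 follow from the description of simple perverse sheaves as intermediate extensions. For the last sentence of 2, use purity of the branch locus: if $\mathcal F$ is unramified along every divisor through $\xi$, it extends to a lisse sheaf near $\xi$, and this extension is $K$.

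In 3, the vanishing and the rank are clear. Purity holds because $K$ is pure of weight $d$. Cup product and trace along $\mathrm{pr}_1$ define a pairing $K\otimes K'\to\Lambda$. It is perfect at a general point, by Theorem 2.1, generic base change and Poincaré duality. On the connected set $W$ it is a pairing of lisse sheaves, so it is perfect at every $\xi\in W$. By Poincaré duality, this says that $H^d_c\to H^d$ is bijective. ∎

Define an autoequivalence of $D^b_c(U^*,\Lambda)$ by
$$\Phi(M)=\mathfrak F(\mathcal A\otimes\mathfrak F'(M)).$$
It is exact for the perverse t-structure, and over a finite field it preserves weights.

**Proposition 4.2.**

1. *We have $\Phi(\Lambda)\cong\Lambda$, and $H^i(U^*,\Phi M)\cong H^i(U^*,M)$ as Galois modules. Over $\bar k$, the functor $\Phi$ fixes every multiplicative sheaf.*
2. *We have $\Phi(R\nabla_!\Lambda)\cong K\otimes K'$.*

*Proof.* 1. The transform under $\mathfrak F'$ of a multiplicative sheaf is supported at one point, which is $0$ for the constant sheaf. This gives the first and last assertions. The second follows from $H^i(U^*,M)=\mathrm{Hom}(\Lambda,M_{\bar k}[i])$.

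2. By the Künneth formula, $K\otimes K'$ is the direct image with compact supports of
$$\mathcal L(x_1)\otimes\mathcal L(x_2)^{-1}\otimes\langle-\xi,x_1-x_2\rangle[2d](d)$$
under $U^*\times U\times U\to U^*$. Substitute $x_1=x+(1-\theta)y$ and $x_2=x-\theta y$. By (3.1), the complex becomes $\langle\nabla x,y\rangle\otimes\mathcal A(y)\otimes\langle-\xi,y\rangle[2d](d)$. Pushing forward first along $x$ and then along $y$ gives $\Phi(R\nabla_!\Lambda)$. ∎

### 4.2 Finiteness of the gradient map

**Proposition 4.3.** *The map $\nabla$ is finite if and only if $K$ is lisse on $U^*$.*

*Proof.* We may assume that $k=\bar k$. Proposition 4.2 gives
$$H^0(U^*,R\nabla_!\Lambda)\cong H^0(U^*,K\otimes K').$$
The left side consists of the locally constant functions on $U$ whose support is proper over $U^*$. Since $U$ is connected and affine, it is non-zero exactly when $\nabla$ is finite.

If $K$ is lisse, then $N>0$ and the right side contains $\mathrm{id}_{\mathcal F}$. Conversely, suppose that the right side is non-zero. By Lemma 4.1, $N>0$ and the subsheaf $j_*\mathcal F\otimes j_*\mathcal F^\vee$ of $j_*\mathcal End(\mathcal F)$ has a non-zero section. By Schur's lemma, $\mathrm{id}_{\mathcal F}$ is such a section. View $(j_*\mathcal F)_\xi$ as a subspace of the generic stalk of $\mathcal F$. Every element of $(j_*\mathcal F)_\xi\otimes(j_*\mathcal F^\vee)_\xi$ is an endomorphism with image in this subspace. Hence $(j_*\mathcal F)_\xi$ has rank $N$ for every $\xi$, and $W=U^*$. ∎

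### 4.3 The rank

**Proposition 4.4.** *We have $N=\mu(\mathcal L)$, whether or not $\nabla$ is finite.*

*Proof.* We may assume that $k=\bar k$. Fix algebraic groups as models of $U$ and $U^*$. We show that $N=(-1)^dc\deg\nabla$ for a constant $c$ depending only on these models, and then we determine $c$.

*Step 1: a general twist.* Since $\dim Z\le d-1$, the complex $\Lambda_Z[d-1]$ lies in perverse degrees $\le0$. The same holds for its image under $\Phi$. So for general $\xi\in W$, the stalk
$$\Phi(\Lambda_Z)_\xi=R\Gamma_c(Z\times U,\ \mathcal E\otimes\mathrm{pr}_2^*\mathcal A_\xi)[2d]$$
lies in degrees $\le-1$. Replace $\mathcal L,\mathcal A$ by $\mathcal L_\xi,\mathcal A_\xi$ and keep the map $\nabla$. Then (3.1) remains valid, Lemma 4.1.3 applies to $\mathcal L$, and
$$H^{2d}_c(Z\times U,\mathcal M)=0,\qquad\text{where }\mathcal M=\mathcal E\otimes\mathrm{pr}_2^*\mathcal A.\tag{4.1}$$

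*Step 2: the constant $c$.* Put $Y=U^*\times U$ and $Y^0=U^*\times\{0\}$. Trivialize $\mathcal E|_{Y^0}$ and $\mathcal A(0)$, and hence $\mathcal M|_{Y^0}$. Pulling back the cycle class of $0\in U$ gives a class $\gamma\in H^{2d}_{Y^0}(Y,\mathcal M)$.

By Theorem 2.1, $R\mathrm{pr}_{2!}\mathcal M\to R\mathrm{pr}_{2*}\mathcal M$ is an isomorphism of complexes supported at $0$. Therefore all maps in
$$H^{2d}_{Y^0}(Y,\mathcal M)\to H^{2d}(Y,\mathcal M)\leftarrow H^{2d}_c(Y,\mathcal M)\to H^{2d}_c(Y^0,\Lambda)$$
are isomorphisms. Let $\gamma_c\in H^{2d}_c(Y,\mathcal M)$ correspond to $\gamma$, and put $c=\int_{Y^0}\gamma_c$. By the projection formula, the diagram and the class $\gamma$ are obtained from those for $\mathcal A=\Lambda$ by tensoring with the trivialized line $\mathcal A(0)$. Thus $c$ does not depend on $\mathcal A$.

*Step 3: pulling back.* Put $\varphi=\nabla\times\mathrm{id}\colon U\times U\to Y$. In the coordinates $x_1,x_2$ of Proposition 4.2, we have $\varphi^*\mathcal M\cong\mathcal L\boxtimes\mathcal L^{-1}$, and $\varphi^{-1}(Y^0)$ is the diagonal $\Delta$. Scale this isomorphism so that it respects the trivializations on $\Delta$. Then $\varphi^*\gamma$ is the class of the diagonal.

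By (4.1), $\gamma_c$ lifts to $H^{2d}_c(V\times U,\mathcal M)$. Since $\varphi$ is finite over $V\times U$, we can pull this lift back and extend it by zero. We get a class $\varepsilon\in H^{2d}_c(U\times U,\mathcal L\boxtimes\mathcal L^{-1})$. Formula (2.1) for $\nabla^{-1}(V)\to V$ gives
$$\int_\Delta\varepsilon=c\deg\nabla.\tag{4.2}$$

The image of $\varepsilon$ in ordinary cohomology is the class of the diagonal. To see this, extend $\varphi$ to a map $\bar\varphi$ of dense compactifications. Properness over $V\times U$ gives $\bar\varphi^{-1}(V\times U)=\varphi^{-1}(V\times U)$. So our pullback is $\bar\varphi^*$, applied to the extension by zero of $\mathcal M|_{V\times U}$. It commutes with restriction from the compactifications to $Y$ and to $U\times U$, which proves the claim.

*Step 4: the trace.* By Lemma 4.1.3, there are bases $e_i$ of $H^d_c(U,\mathcal L)$ and $e_i'$ of $H^d_c(U,\mathcal L^{-1})$ with $\int e_i\cup e'_j=\delta_{ij}$. The classes $e_i\boxtimes e_j'$ form a basis of the group containing $\varepsilon$. By Step 3,
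$$\int_{U\times U}\varepsilon\cup(e_i'\boxtimes e_j)=\int_Ue_i'\cup e_j=(-1)^d\delta_{ij}.$$
On the other hand, $\int(e_a\boxtimes e'_b)\cup(e'_i\boxtimes e_j)=\delta_{ai}\delta_{bj}$. Hence $\varepsilon=(-1)^d\sum_ie_i\boxtimes e'_i$ and $\int_\Delta\varepsilon=(-1)^dN$. With (4.2), this gives $N=(-1)^dc\deg\nabla$.

*Step 5: the value of $c$.* Take $\mathcal L=\mathcal Q_0$. Then $R\nabla_!\Lambda$ is a direct sum of $|\ker l_{\mathcal Q_0}|$ multiplicative sheaves. Proposition 4.2 gives $N^2=|\ker l_{\mathcal Q_0}|$ in this case. Therefore $(-1)^dc=|\ker l_{\mathcal Q_0}|^{1/2}/\deg l_{\mathcal Q_0}$. ∎

*Proof of Theorem 1.1.* Part 1 follows from Lemma 4.1.3 and Proposition 4.4. Adding Proposition 4.3 gives part 2. Under the hypothesis of part 3, Lemma 4.1.2 gives $W=U^*$, so $\nabla$ is finite by Proposition 4.3. ∎

**Remark 4.5.** Takeuchi also allows coefficients in a noetherian strictly local ring killed by a power of $\ell$. The vanishing and rank statements of Theorem 1.1.2 carry over. Indeed, $\mathcal L$ is defined over some $\mathcal O=\mathbb Z_\ell[\mu_{p^n}]$; let $K_{\mathcal O}$ be its Fourier transform. Theorem 2.1 also holds modulo $\ell$, so $(K_{\mathcal O}\otimes^L\mathcal O/\ell)[d]$ is simple perverse. Hence $K_{\mathcal O}$ generically agrees with a lattice $\mathcal T$ in the lisse sheaf $\mathcal F$ on $U^*$. Its reduction is an intermediate extension, so it equals $\mathcal T/\ell$ everywhere. Thus the stalks of $K_{\mathcal O}$ are free of rank $\mu(\mathcal L)$ in degree $0$, and we may extend scalars.

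## 5 The lisse locus of the Fourier transform

We keep the notation of Section 4. Theorem 1.2 amounts to the equality $S=Z$.

### 5.1 Comparison of irreducible components

**Proposition 5.1.** *Suppose that $k$ is finite and that the irreducible components of $Z$ and $S$ are geometrically irreducible. There is a bijection $D\mapsto D'$ from the components of $Z$ to those of $S$ such that $\Phi(IC_D)\cong IC_{D'}$.*

*Proof.* We first prove the following claim: $\Phi(IC_D)$ is supported in $S$ for each component $D$ of $Z$, and $\Phi^{-1}(IC_{D'})$ is supported in $Z$ for each component $D'$ of $S$.

*The case $N=0$.* By Proposition 4.4, $\nabla$ is not dominant. The sets $Z$ and $S$ are irreducible, $R\nabla_!\Lambda$ is supported on $Z$, and $K\otimes K'$ is supported on $S$. Work over $\bar k$. Generically on $Z$, the trace map makes $\Lambda$ a quotient of $R^{2(d-\dim Z)}\nabla_!\Lambda$. Generically on $S$, the complex $K\otimes K'$ is a shift of $\mathcal G\otimes\mathcal G^\vee$ for a non-zero lisse sheaf $\mathcal G$. So $IC_Z$ is a constituent of a perverse cohomology sheaf of $R\nabla_!\Lambda$, and likewise $IC_S$ for $K\otimes K'$. Proposition 4.2.2 gives the claim.

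*The case $N>0$.* Now all components of $Z$ and $S$ have dimension $d-1$. Put
$$A={}^p\mathcal H^0(R\nabla_!\Lambda[d]),\qquad B={}^p\mathcal H^0(K\otimes K'[d]).$$
Then $\Phi(A)\cong B$, and $A|_V$ and $B|_W$ are pure of weight $d$. Hence the constituents of $A$ and $B$ of weight $d-1$ are supported in $Z$ and $S$ respectively. Since $\Phi$ preserves weights, it suffices to show that $IC_D$ is a constituent of $A$ and that $IC_{D'}$ is a constituent of $B$. This can be checked near the generic points of $D$ and $D'$.

The map $\nabla$ is dominant, so it is quasi-finite over the complement of a closed subset of codimension at least two. Over a small neighborhood of the generic point of $D$, it is therefore an open immersion into a normal scheme $X$, followed by a finite map $\nu$. The complement $E\subset X$ of this open immersion maps onto $D$. After shrinking, $X$ and $E$ are smooth, and we have an exact sequence of perverse sheaves
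$$0\to\nu_*\Lambda_E[d-1]\to A\to\nu_*\Lambda_X[d]\to0.$$
After further shrinking, its first term contains $\Lambda_D[d-1]$.

Near the generic point of $D'$ we have $K=j_*\mathcal F$ and $K'=j_*\mathcal F^\vee$. After shrinking, $\mathcal G=j_*\mathcal End(\mathcal F)/(K\otimes K')$ is a lisse sheaf on $D'$, and we have an exact sequence of perverse sheaves
$$0\to\mathcal G[d-1]\to B\to j_*\mathcal End(\mathcal F)[d]\to0.$$
As in the proof of Proposition 4.3, $\mathrm{id}_{\mathcal F}$ has non-zero image in $\mathcal G$. So the first term contains $\Lambda_{D'}[d-1]$, and the claim is proved.

Now let $M$ be a geometrically simple perverse sheaf on $U^*$ with support of dimension $m$. Then $H^i(U^*,M)=0$ for $i<-m$, and $H^{-m}(U^*,M)$ is the space of geometric invariants of its generic local system. This space is $\Lambda$ with trivial Frobenius action exactly when $M$ is the intersection complex of its support.

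The sets $Z$ and $S$ are equidimensional, and $\Phi$ preserves cohomology groups. The claim therefore gives $\dim Z\le\dim S$ and $\dim S\le\dim Z$. It follows that each $\Phi(IC_D)$ is the intersection complex of a component of $S$, and symmetrically for $\Phi^{-1}$. ∎

### 5.2 Proof of Theorem 1.2

We use Gabber's theorem that intermediate extension preserves compatible systems [Fu]. It implies that the Frobenius traces on the stalks of $IC_D$ are rational numbers.

First let $k$ be finite. After enlarging $k$, take $D$ and $D'$ as in Proposition 5.1. Fix a finite extension $k'$ of $k$. Let $u,u',a,e$ be the trace functions on $k'$-points of $IC_D$, $IC_{D'}$, $\mathcal A$ and $\mathcal E$. Put $\hat u(y)=\sum_\eta u(\eta)e(\eta,y)$, and define $\hat u'$ likewise. The isomorphism $\Phi(IC_D)\cong IC_{D'}$ gives
$$\hat u'(y)=a(y)\hat u(y).\tag{5.1}$$

The functions $u,u'$ take rational values, and $a,e$ take values in the roots of unity of $p$-power order. Apply to (5.1) the automorphism of $\mathbb Q(\mu_{p^\infty})$ that squares these roots. We get
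$$\hat u'(2y)=a(y)^2\hat u(2y).$$
On the other hand, (5.1) at the point $2y$ and Lemma 3.3 give
$$\hat u'(2y)=a(y)^8\hat u(2y).$$
If $\hat u(2y)\ne0$, then $a(y)^6=1$, and so $a(y)=1$ because $p\ge5$. Hence $\hat u'=\hat u$, and $u'=u$ by Fourier inversion. This holds for every $k'$, so $D=D'$. Thus $S=Z$.

For general $k$, we may assume that $k=\bar k$ and specialize. Choose models of $U,U^*,\nabla$ and of the finite étale coverings defining $\mathcal L,\mathcal A,\mathcal E$. Spread them out over an integral $\mathbb F_p$-scheme $T$ of finite type, together with the group laws and the isomorphisms of §2.1 and Section 3.

After shrinking $T$, the complex $R\mathrm{pr}_{1!}\mathcal E$ is supported on the zero section. On each closed fiber, $\mathcal E$ then defines an injective homomorphism $(U^*)_t\to(U_t)^*$. It is an isomorphism of perfect groups, since both are connected of dimension $d$.

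The set $Z$ is the image of the boundary in a dense relative compactification of $\nabla$. By Lemma 4.1, $S$ is the closure of the constructible set where the stalk of $K$ is not $\Lambda^N$ in degree $0$. By proper base change and constructibility, the formation of both sets commutes with passage to fibers over a dense open subset of $T$. They agree on the closed fibers, so $S=Z$.

The last assertion of the theorem follows from Lemma 4.1.3 and Proposition 4.4. ∎

**Example 5.2.** Let $p\ge5$ and $\mathcal L=\mathcal L_\psi(x^2\cdot Fx)$ on $\mathbb W_n$. Then $\nabla x=2x\cdot Fx+F^{-1}(x^2)$. Its zeroth Witt coordinate is $2x_0^{p+1}+x_0^{2/p}$. For $i\ge1$, its $i$-th coordinate is a polynomial in $x_i^{1/p}$ with leading term $2x_0^{p^i}x_i^p$, whose coefficients involve only earlier coordinates. Thus $\nabla$ is finite of degree $(p+1)p^{n-1}$ over the units. For every unit $\xi$, this is the rank of $H^n_c(\mathbb W_n,\mathcal L_\xi)$, and the other cohomology groups vanish.

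### 5.3 Application: polynomials of arbitrary degree

Let $P$ be as in Example 3.5, of any degree. Let $\Sigma$ be a finite set of non-constant monomials containing $X_{10},\dots,X_{d0}$. Assume that it contains every non-constant proper divisor of a member of $\Sigma$ or of a monomial of $P$. Put $P_\alpha=P+\sum_{m\in\Sigma}\alpha_mm$, and define
$$\widetilde\nabla\colon\mathbb G_a^d\times\mathbb G_a^\Sigma\to\mathbb G_a^d\times\mathbb G_a^\Sigma,\qquad(x,\alpha)\mapsto(\nabla P_\alpha(x),\alpha).$$

**Theorem 5.3.** *Suppose that $p\ge5$ and $\widetilde\nabla$ is finite over a neighborhood of $(0,0)$, or that $p=3$ and $\widetilde\nabla$ is finite. Then $H^i_c(\mathbb G_a^d,\mathcal L_\psi(P))$ is zero for $i\ne d$ and has rank $\deg\nabla P$ for $i=d$. If $k$ is finite, it is pure of weight $d$.*

*Proof.* We lower the degree by adding variables, in the spirit of [BCW]. Introduce variables $u_m,\lambda_m$ for the members $m\in\Sigma$ of degree at least two, and let $s$ be the number of these members. For $m$ of degree one, let $u_m$ mean $m$.

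For each monomial of degree at least two in $\Sigma$ or in $P$, choose a factorization $m=X_mm'$ with $X_m$ a variable. Let $\widetilde P$ be obtained from $P$ by replacing each such $m$ by $X_mu_{m'}$. The polynomial
$$C=\widetilde P+\sum_m\lambda_m(u_m-X_mu_{m'})$$
has degree at most three. Pushing forward along the $\lambda_m$ gives
$$R\Gamma_c(\mathbb G_a^{d+2s},\mathcal L_\psi(C))\cong R\Gamma_c(\mathbb G_a^d,\mathcal L_\psi(P))[-2s](-s).$$

Put $a_m=\partial C/\partial u_m$ and $b_m=\partial C/\partial\lambda_m$. The change of variables from $(X,u,\lambda)$ to $(X,a,b)$ is unitriangular. By induction on the degree, $u_m-m$ is a combination of proper divisors of $m$, with coefficients in the ideal $(b)\subset k[b]$. Hence
$$C^\flat:=C-\sum a_mu_m-\sum b_m\lambda_m=\widetilde P-\sum a_mu_m$$
equals $P_{\alpha(a,b)}$ plus a polynomial in $a,b$, for a polynomial map $\alpha$ with $\alpha(0,0)=0$. Moreover,
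$$dC^\flat=\sum\frac{\partial C}{\partial X_{ij}}dX_{ij}-\sum u_m\,da_m-\sum\lambda_m\,db_m.$$
So in the new coordinates, $\nabla C$ is the map $(x,a,b)\mapsto(\nabla P_{\alpha(a,b)}(x),a,b)$. This is the base change of $\widetilde\nabla$ by $\alpha$. Therefore Theorem 1.2, or Theorem 1.1.2 if $p=3$, applies to $\mathcal L_\psi(C)$.

It remains to compare degrees. For large $n$, use the coordinates $(x^{1/p^n},\alpha^{1/p^n})$ on the source of $\widetilde\nabla$ and $(\xi,\alpha^{1/p^n})$ on its target. This model is a map of affine spaces of equal dimension. It is thus flat wherever it is finite, of rank $p^{nd}\deg\widetilde\nabla$. Base change preserves this rank, so $\deg\nabla C=\deg\widetilde\nabla=\deg\nabla P$. ∎

For instance, let $P$ be an ordinary polynomial of degree $n\ge2$. If the partial derivatives of its leading form have no non-trivial common zero, then $\widetilde\nabla$ is finite of degree $(n-1)^d$. This gives Deligne's theorem for odd $p$.

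## Appendix A. Counterexamples

This appendix proves Theorem 1.4.

### A.1 Sheaves of degree four

Let $p\ge5$. We use a variant of the classical seminvariants of binary forms. Let $v_1,\dots,v_p$ be variables and put $v_0=1$. Let $E\colon k[T_1,T_2,T_3]_{\le p}\to k[v]$ be the linear map with $E(T_1^aT_2^bT_3^c)=v_av_bv_c$, and put
$$G_m=E\big((T_1-T_2)^{m-1}(T_1-T_3)\big)\qquad(2\le m\le p).$$
Then $\deg G_m\le3$, $G_m(0)=0$, and $G_m-v_m\in k[v_1,\dots,v_{m-1}]$.

Let $t\in\mathbb G_a$ act by $v_j\mapsto\sum_i\binom jit^{j-i}v_i$. Under $E$, this corresponds to translating all $T_i$ by $t$, so the $G_m$ are invariant. The action sends $v_p$ to $v_p+t^p$. It therefore sends
$$R=G_p-v_p\in k[v_1,\dots,v_{p-1}]$$
to $R-t^p$. So $r=R+v_1^p$ is invariant, and the derivation $\partial=\sum_{j=1}^{p-1}jv_{j-1}\,\partial/\partial v_j$ kills $R,G_2,\dots,G_{p-1}$.

The functions $v_1,G_2,\dots,G_{p-1}$ are coordinates on $\mathbb A^{p-1}$, in which the action only translates $v_1$. Hence $r$ is a polynomial in $G_2,\dots,G_{p-1}$ without constant term. Also, $v_j$ has degree at most $j$ in $v_1$ over $k[G_2,\dots,G_{p-1}]$.

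**Proposition A.1.** *Let $P=y_1R+\sum_{m=2}^{p-1}y_mG_m$ on $\mathbb G_a^d$, where $d=2p-2$. For every $\xi$, the cohomology of $\mathcal L_\psi(P)_\xi$ with compact supports has rank one and lies in degree $d$. However, $\nabla P$ is not dominant.*

*Proof.* Since $R=r-v_1^p$, the map $g=(R,G_2,\dots,G_{p-1})$ is an automorphism of the perfect scheme $\mathbb G_a^{p-1}$. Write $\xi=(a,b)$, with $a$ dual to $y$ and $b$ dual to $v$. Pushing forward along $y$ restricts $v$ to the single point $g^{-1}(a)$. This gives the first assertion.

If $(a,b)=\nabla P(y,v)$, then $v=g^{-1}(a)$ and $\sum_jjv_{j-1}b_j=\partial P=0$. This is a non-trivial equation in $(a,b)$. ∎

Thus parts 1 and 3 of Theorem 1.1 fail even for ordinary quartic polynomials. The next example disproves part 2.

**Proposition A.2.** *Let $P=\sum_{m=2}^{p-1}y_mG_m+(R+v_1^p)\,v_1^{p^2}$ on $\mathbb G_a^d$, where $d=2p-3$. The sheaf $\mathcal L_\psi(P)$ has degree at most four and its gradient map is finite. However, $H^{d+1}_c(\mathbb G_a^d,\mathcal L_\psi(P))\ne0$.*

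*Proof.* Treat $v_1^p$ and $v_1^{p^2}$ as variables, as in Example 3.5. Then $\deg P\le4$. The components of $\nabla P$ are $a_m=G_m$ and
$$b_j=\sum_my_m\frac{\partial G_m}{\partial v_j}+v_1^{p^2}\frac{\partial R}{\partial v_j}+\delta_{j1}\big(v_1^p+r^{1/p^2}\big).$$
Since $\partial$ kills $R$ and the $G_m$, we obtain
$$v_1^p+r^{1/p^2}=\sum_{j=1}^{p-1}jv_{j-1}b_j.$$
Here $r\in k[a]$, and the right side has degree at most $p-2$ in $v_1$ over $k[a,b]$. So $v_1$ is integral over the perfection of $k[a,b]$, and hence so is every $v_j$. The formulas for $b_{p-1},\dots,b_2$ are unitriangular in $y$, so the $y_m$ are integral too. Thus $\nabla P$ is finite.

Pushing forward along $y$ restricts $v$ to the line $G_2=\dots=G_{p-1}=0$, on which $r=0$. The cohomology is therefore that of the constant sheaf on a line, shifted by $2(p-2)$. It lies in degree $2p-2=d+1$. ∎

### A.2 Characteristic three

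**Proposition A.3.** *Let $p=3$, let $U\subset\mathbb G_a^6$ be the hyperplane $\sum x_i=0$, and let $f$ be the third elementary symmetric polynomial. For $\mathcal L=\mathcal L_\psi(f)$, the set $S$ is not a translate of $Z$.*

*Proof.* We have $U^*=\mathbb G_a^6/\mathbb G_a\cdot(1,\dots,1)$, $\nabla x=(x_i^2)_i$ and $\mathcal A=\mathcal L_\psi(f)$. By homogeneity, $Z$ is a cone, so all its components contain $0$.

Let $v\in U$ have all coordinates $\pm1$. For $w\in U$, we have $\nabla(sv+w/s)=(2v_iw_i+w_i^2/s^2)_i$. Letting $s\to\infty$ shows that $(2v_iw_i)_i\in Z$. These points fill the hyperplane $v^\perp$, which is therefore a component of $Z$.

The complex $\mathfrak F'(\Lambda_{v^\perp})$ is geometrically constant on the line through $v$ and zero elsewhere. On this line, $\mathcal A(tv)=\mathcal L_\psi(t^3f(v))\cong\mathcal L_\psi(tf(v))$. By Proposition 5.1, the hyperplane $\xi\cdot v=f(v)$ is a component of $S$.

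The vectors $v$ with three coordinates of each sign span $U$ and satisfy $f(v)=0$. On the other hand, $f(1,\dots,1)=20\ne0$. So the components of $S$ have no common point. ∎
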